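\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\heat}{(\partial_s-\Delta)}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Nonabelian Ricci Yang-Mills flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

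\begin{abstract}
We determine the behaviour of Ricci Yang-Mills flow on closed oriented surfaces, for every compact connected structure group and all initial data. A finite time singularity occurs exactly when the surface is $S^2$ and the bundle is holomorphically trivial, and the volume normalized flow is never singular. In all cases the connection and the metric of unit area converge smoothly, without any change of gauge or coordinates. We identify the limit and find the optimal general rate of convergence. In an appendix we show that every $U(1)$-bundle over every closed manifold of dimension at least three carries a solution which is singular in finite time. This disproves two conjectures of Streets.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra, and let $P\to M$ be a principal $G$-bundle over a closed connected manifold. Metrics $h(t)$ on $M$ and connections $A(t)$ on $P$, with curvature $F$, solve the Ricci Yang-Mills flow (RYM flow) of \cite{thesis,Young} if
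\begin{equation}\label{RYM}
\del_t h_{ij}=-2\Rc_{ij}+h^{kl}\IP{F_{ik},F_{jl}},\qquad \del_tA=-d_A^*F.
\end{equation}
When $M$ is a surface this flow preserves the conformal class. The \emph{volume normalized flow} is obtained by adding to $\del_th$ the spatially constant multiple of $h$ which keeps the area fixed. It is not a rescaling of \eqref{RYM}.

Streets \cite{S10} studied both flows for $G=U(1)$ on surfaces, and proved long time existence assuming a bound on the Sobolev constant. He asked whether the convergence is exponential. He also conjectured that on a manifold of dimension $2k$ or $2k+1$ the condition $[F^{\wedge k}]\ne0$ forces long time existence. In \cite{S21} he treated \eqref{RYM} for torus bundles over surfaces with no Sobolev hypothesis. The main theorem there gives a round point for the trivial bundle over $S^2$, convergence modulo diffeomorphisms for the other bundles over $S^2$, and rescaled Gromov-Hausdorff limits of the total space when $\chi(M)\le0$. The proofs use a reduction of the connection to scalar potentials, which is special to abelian groups.

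For general $G$ the outcome is not determined by topology. Let $M$ be an oriented surface. The conformal class of $h(0)$ and the connection $A_0=A(0)$ make the bundle $E$ associated to any unitary representation of $G$ holomorphic. Write $\Gr E$ for the direct sum of the stable quotients of its Harder-Narasimhan-Seshadri filtration, and set
\[
m=\inf\Big\{\int_M|{*F_B}|^2\,dV\ :\ B\text{ is complex gauge equivalent to }A_0\Big\},
\]
using any conformal metric of unit area. This number depends only on the Harder-Narasimhan type \cite{AB}. For $G=U(1)$ it is $|\int_MF|^2$. On $S^2$ it vanishes exactly when the bundle $E$ of a faithful representation is holomorphically trivial.

\begin{mainthm}
Let $M$ be a closed oriented surface, and let $(h(t),A(t))$, $0\le t<T$, be a maximal solution of RYM flow or of volume normalized RYM flow. Let $V$ be the area of $h$, and put $g=h/V$ and $s=\int_0^tV^{-1}$.
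\begin{enumerate}
\item As $t\to T$ we have $s\to\infty$, and $(g,A)$ converges in $C^\infty$ to a pair $(g_\infty,A_\infty)$. The metric $g_\infty$ has constant curvature, and $A_\infty$ has parallel curvature and energy $m$. On every associated bundle $E$, the holomorphic structure defined by $A_\infty$ is isomorphic to $\Gr E$.
\item The convergence is $O(s^{-1/2})$ in every $C^k$ norm, and in general this is optimal. It is exponential in $s$ if $M\cong S^2$ or if $G$ is abelian.
\item For the volume normalized flow $T=\infty$. For RYM flow, $T<\infty$ if and only if $M\cong S^2$ and $m=0$. Moreover, as $t\to T$,
\[
\begin{array}{ll}
V/(T-t)\to8\pi&\text{if }\chi(M)=2,\ m=0,\\
V\to m/8\pi&\text{if }\chi(M)=2,\ m>0,\\
V\text{ has a finite positive limit}&\text{if }\chi(M)=0,\ m=0,\\
V^2/t\to2m&\text{if }\chi(M)=0,\ m>0,\\
V/t\to-4\pi\chi(M)&\text{if }\chi(M)<0.
\end{array}
\]
\end{enumerate}
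\end{mainthm}

No diffeomorphisms or gauge transformations are applied in (1). For $G=U(1)$, part (2) answers the question in \cite{S10} on exponential convergence. The two-dimensional theory is the first case of the conjectures mentioned above, and it turns out to be the only case in which they hold.

\begin{thm}\label{higher}
Let $P$ be any $U(1)$-bundle over a closed manifold of dimension $n\ge3$. Then some solution of RYM flow on $P$ is singular in finite time.
\end{thm}

Taking $\mathbb{CP}^k$ with $k\ge2$, and $\mathbb{CP}^k\times S^1$ with $k\geq1$, we see that \cite[Conjecture 1]{S10} and its odd-dimensional analogue \cite[\S6]{S10} fail in every dimension above two.

As in \cite{struwe,S10,S21}, our proof of the Main Theorem starts from the Liouville energy. This energy controls the isoperimetric constant, a fact in the spirit of the work of Bonk, Heinonen and Saksman on strong $A_\infty$ weights \cite{BHS}; we include a short proof. The main new estimate is Proposition \ref{degree}, which bounds the energy of a collapsing sphere without any blowup analysis. It uses an auxiliary connection modelled on those of the string algebroids in \cite{GGS}. For convergence we use a \L ojasiewicz inequality, as R\aa de \cite{Rade} did for a fixed metric. We derive it directly from the Chern-Weil formula, with the exponent $3/4$ familiar from finite-dimensional moment maps \cite{Neeman}. Theorem \ref{higher} combines a first bad time argument in the style of Perelman \cite{Perelman} with the neck improvement theorem of Brendle \cite{Brendle} and Brendle-Naff \cite{BN}.

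Section 2 puts both flows in a common form, and section 3 contains the integral estimates. Long time existence is proved in section 4 and convergence in section 5. Section 6 gives examples, and section 7 is an appendix proving Theorem \ref{higher}.

\section{Reduction to a Flow of Unit Area}

Until section 7, $M$ is a closed oriented surface. Short time existence and uniqueness follow from DeTurck's method \cite{thesis,Young}; the normalizing term is of lower order and does not affect this. Unless indicated otherwise, all geometric quantities are those of $(g,A)$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and a prime for $d/ds$. Constants may depend on the initial data but never on $s$. Put
\begin{gather*}
r=4\pi\chi(M),\qquad \epsilon=1/V,\qquad \phi=*F,\qquad \psi=\sqrt\epsilon\,\phi,\qquad Y=\|\phi\|^2,\qquad y=\epsilon Y,\\
w=|\psi|^2-R,\qquad \rho=r-y,\qquad v=w+\rho .
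\end{gather*}
Then $\int v=0$ by Gauss-Bonnet. Since $g^{kl}\IP{F_{ik},F_{jl}}=|\phi|^2g_{ij}$, both flows become
\begin{equation}\label{flow}
\del_sg=vg,\qquad \del_sA=*d_A\phi,\qquad \epsilon'=\kappa\epsilon,
\end{equation}
where $\kappa=0$ for the normalized flow and $\kappa=\rho$ for RYM flow. In the latter case
\begin{equation}\label{vol}
V'=Y-rV,\qquad dV/dt=y-r.
\end{equation}
From $\del_sR=-\Delta v-vR$ and $\del_sF=(\Delta\phi)\,dV$ we obtain
\begin{equation}\label{evol}
\begin{split}
\heat\phi&=-v\phi,\qquad\quad \heat\psi=(\tfrac\kappa2-v)\psi,\\
\heat w&=2\IP{\psi,\Delta\psi}-vw-(v-\kappa)|\psi|^2,\\
\heat\N\psi&=-dw\otimes\psi+(\tfrac\kappa2-v-\tfrac R2)\N\psi+\phi*\N\psi .
\end{split}
\end{equation}
Here $*$ between tensors denotes a universal bilinear expression. Terms $\N\phi*\psi$ have been written as $\phi*\N\psi$, which is possible because $\epsilon$ is constant in space.

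\begin{lemma}\label{qlemma}
Let $Q=w^2+2|\N\psi|^2$ and $q=\sqrt{1+Q}$. If $\rho$ is bounded, then
\[
\heat q\le C(1+|v|+|\phi|)q+C|\psi|^2.
\]
\end{lemma}

\begin{proof}
Let $b=\rho-\kappa$ and $\theta=\IP{\psi,\N\psi}$. Using \eqref{evol} and $R+v=|\psi|^2+\rho$,
\begin{align*}
\heat w^2&=-2|dw|^2+4w\IP{\psi,\Delta\psi}-2vw^2-2w(w+b)|\psi|^2,\\
\heat|\N\psi|^2&\le-2|\N^2\psi|^2-2\IP{dw,\theta}-(2v+|\psi|^2+b-C|\phi|)|\N\psi|^2 .
\end{align*}
Set $Z=|dw+\theta|^2+2|\N^2\psi-\frac12w\,g\otimes\psi|^2$. Since $|\theta|\le|\psi||\N\psi|$, we get
\[
\heat Q\le-2Z+C(1+|v|+|\phi|)Q-2bw|\psi|^2.
\]
On the other hand
\[
\tfrac12\N_iQ=w(\N_iw+\theta_i)+2\IP{\N_j\psi,\N_i\N_j\psi-\tfrac12wg_{ij}\psi},
\]
so $|\N Q|^2\le4QZ$. Now use $\heat q=\heat Q/2q+|\N Q|^2/4q^3$.
\end{proof}

We next recall some facts about holomorphic bundles. Suppose $E$ has a unitary connection, and put $H=i{*F}$. The connection induced on a smooth subbundle with orthogonal projection $\Pi$ has curvature
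\begin{equation}\label{gauss}
i{*F_\Pi}=\Pi H\Pi+\N\Pi*\N\Pi .
\end{equation}
If the subbundle is holomorphic the last term is nonpositive, so $2\pi\deg\le\int\tr\Pi H$. The reverse inequality holds for holomorphic quotients. If $E$ is holomorphically trivial, the usual formula for the Chern connection in a global holomorphic frame gives
\begin{equation}\label{atiyah}
F=\db a\quad\text{for some }a\in\Omega^{1,0}(\End E).
\end{equation}
We also use Grothendieck's theorem that holomorphic bundles on $S^2$ are sums of line bundles.

The inner product on $\mathfrak g$ is a real linear combination of trace forms of unitary representations. Indeed, the adjoint actions on the simple ideals give their Killing forms, and the squares of the differentials of characters span the quadratic forms on the centre. We fix such a combination, so that
\begin{equation}\label{traces}
Y=\sum_ac_a\|H_a\|^2,\qquad H_a=i{*F_{E_a}},
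\end{equation}
for finitely many associated bundles $E_a$.

\begin{thm}[\cite{Rade,Dask}; see also \cite{Trautwein}]\label{fixed}
For a fixed conformal metric of unit area, the Yang-Mills flow $B(s)$ starting at $A_0$ exists for all time and converges in $W^{1,2}$ to a Yang-Mills connection $B_\infty$. Its energy is $m$, and it defines the holomorphic structure $\Gr E$ on each associated bundle $E$.
\end{thm}

For a Yang-Mills connection and a metric of unit area, the eigenvalues of $H_a$ are $2\pi$ times the Harder-Narasimhan slopes. By \eqref{traces} these slopes determine the energy, which explains why $m$ does not depend on the metric. Finally, \eqref{flow} gives $(\del_sA)^{0,1}=i\db_A\phi$. Thus $A(s)$ stays in the complex gauge orbit of $A_0$, and
\begin{equation}\label{Ym}
Y\ge m.
\end{equation}

\section{Integral Estimates}

Write $g=e^ug_0$, where $g_0$ has unit area and constant scalar curvature $r$. Define
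\[
\LL=\int_M\big(\tfrac12|du|_{g_0}^2+ru\big)dV_0,\qquad \EE=\LL+y,\qquad D=\|v\|^2+2\|\N\psi\|^2 .
\]
Note that $\int Q=D+\rho^2$. The first variation of $\LL$ and \eqref{evol} give
\begin{equation}\label{LY}
\LL'=\int vR=-\|v\|^2+\epsilon\int v|\phi|^2,\qquad Y'=-2\|\N\phi\|^2-\int v|\phi|^2 .
\end{equation}
We recover the energy identity of \cite{S10} in the form
\begin{equation}\label{energy}
\EE'=-D+\kappa y .
\end{equation}
Here $\kappa y\le0$ except for RYM flow on $S^2$, where $\kappa y=y(8\pi-y)\le16\pi^2$.

If $r\le0$, Jensen's inequality gives $\LL\ge\frac12\|du\|^2$. On $S^2$ the functional $\LL$ is M\"obius invariant and nonnegative \cite{Onofri}. After a M\"obius transformation $g$ is \emph{balanced}, meaning that $\int xe^udV_0=0$ for the position vector $x$. Aubin's inequality \cite{Aubin} then gives $\LL\ge\frac16\|du\|^2-C$. When proving a diffeomorphism invariant statement about a single metric on $S^2$, we always take it to be balanced. With this convention, the Moser-Trudinger inequality and $\int e^udV_0=1$ show that a bound on $\LL$ bounds $u$ in $H^1(g_0)$.

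\begin{prop}\label{iso}
If $\LL\le K$, then every smooth domain $\Omega\subset M$ satisfies
\[
\min\big(|\Omega|_g,|M\setminus\Omega|_g\big)\le C(K,g_0)\,\ell_g(\del\Omega)^2 .
\]
\end{prop}

\begin{proof}
Distances and balls in this proof are those of $g_0$. Fix $d_0$ much smaller than its injectivity radius. Let $\gamma$ be a component of $\del\Omega$ and $x\in\gamma$. Put $d=\min(d_0,\max_\gamma\dist(x,\cdot))$ and $B=B(x,2d)$, and let $u_B$ be the $g_0$-average of $u$ on $B$.

For $0<\tau<d$ let $p(\tau)$ be the first point of $\gamma$, starting from $x$, at distance $\tau$ from $x$. Let $\nu$ be the image under $p$ of the probability measure $d\tau/d$. Because $\dist(x,\cdot)$ is $1$-Lipschitz, $\nu$ is at most $d^{-1}$ times $g_0$-arclength on $\gamma$, and $\nu(B(z,\tau))\le2\tau/d$ for all $z$ and $\tau$. The pointwise bound $|u(z)-u_B|\le C\int_B|du|/\dist(z,\cdot)$ and Cauchy-Schwarz now give
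\[
\int|u-u_B|\,d\nu\le C\|du\|\Big(\iint\log\frac{8d}{\dist(z_1,z_2)}\,d\nu\,d\nu\Big)^{1/2}\le C .
\]
By Jensen's inequality, $\ell_g(\gamma)\ge d\int e^{u/2}d\nu\ge c\,d\,e^{u_B/2}$. The scale invariant Trudinger inequality on $B$ gives $|B|_g\le Cd^2e^{u_B}$. Hence $|B|_g\le C\ell_g(\gamma)^2$.

If $d=d_0$ for some component, then $|u_B|\le C$, so $\ell_g(\gamma)\ge c$ and we are done. Otherwise each component bounds a disc inside its ball. These discs are nested or disjoint, so the complement of their union is connected and misses $\del\Omega$. Thus either $\Omega$ or $M\setminus\Omega$ is covered by the balls, and we sum over the components.
\end{proof}

Consequently $\|f-\bar f\|\le C\|\N f\|_1$ \cite{Chavel}. This implies the Poincar\'e inequality and
\begin{equation}\label{sob}
\|f\|_4^2\le C\|f\|(\|\N f\|+\|f\|),\qquad \|f\|^4\le C\|f\|_1^2(\|\N f\|^2+\|f\|^2).
\end{equation}
By Kato's inequality, \eqref{sob} also holds for sections.

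The next estimate will compensate for the positive term in \eqref{energy}.

\begin{prop}\label{degree}
If $M\cong S^2$ and $m=0$, then
\[
8\pi\le\int\sqrt Q+C\int|\phi|,
\]
where $C$ depends only on $G$ and its inner product.
\end{prop}

\begin{proof}
Give $W=TM\oplus\ad P$ the metric connection
\[
\mathcal D_X(Z,\xi)=\Big(\N_XZ+\tfrac1{\sqrt2}\IP{\psi,\xi}X,\ \N_X\xi-\tfrac1{\sqrt2}g(X,Z)\psi\Big).
\]
With the notation $(\alpha\wedge\beta)z=\IP{\beta,z}\alpha-\IP{\alpha,z}\beta$, its curvature in an oriented orthonormal frame is
\[
\mathcal R(e_1,e_2)=-\tfrac w2\,e_1\wedge e_2+\tfrac1{\sqrt2}\big(e_2\wedge\N_1\psi-e_1\wedge\N_2\psi\big)+\ad\phi .
\]
Apart from $\ad\phi$, this is a real skew-symmetric map of squared Hilbert-Schmidt norm $Q/2$. The eigenvalues of such a map come in pairs, so the operator norm of $\mathcal R(e_1,e_2)$ is at most $\frac12\sqrt Q+C|\phi|$. By \eqref{gauss} it suffices to find a holomorphic line subbundle of degree $2$ in $(W_{\mathbb C},\mathcal D^{0,1})$.

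The line $T^{0,1}M$ is a holomorphic subbundle. On the quotient $T^{1,0}M\oplus\ad P_{\mathbb C}$ the induced operator is
\[
\mathcal D_{\bar z}(Z,\xi)=\big(\N_{\bar z}Z,\ \N_{\bar z}\xi-\tfrac1{\sqrt2}g(\del_{\bar z},Z)\psi\big).
\]
Since $m=0$, the bundle $E$ of a faithful representation is holomorphically trivial. Project \eqref{atiyah} onto the parallel subbundle $\ad P_{\mathbb C}\subset\End E$. This gives $F=\db_Aa$ with $a\in\Omega^{1,0}(\ad P_{\mathbb C})$. As $F(\del_{\bar z},Z)=-ig(\del_{\bar z},Z)\phi$, the map
\[
Z\mapsto\big(Z,\ i\sqrt{\epsilon/2}\;a(Z)\big)
\]
embeds $T^{1,0}M$ holomorphically in the quotient.

Let $W'\subset W_{\mathbb C}$ be the preimage of this line, a holomorphic subbundle of rank two. The complex bilinear extension of the metric is holomorphic. It is nondegenerate on $W'$, because $T^{0,1}M$ is null and pairs nontrivially with $T^{1,0}M$. So each fibre of $W'$ has exactly one null line besides $T^{0,1}M$. These lines form a holomorphic subbundle isomorphic to $W'/T^{0,1}M\cong T^{1,0}M$, which has degree $2$.
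\end{proof}

\section{Long Time Existence}

\begin{prop}\label{reg}
Suppose $\EE$ is bounded on $[0,S)$, where $S\le\infty$. Then $R,\phi,\psi$ and all their covariant derivatives are bounded on $M\times[0,S)$.
\end{prop}

\begin{proof}
The quantities $\LL,y,\rho,\kappa$ are bounded, so \eqref{sob} holds uniformly. By \eqref{energy}, $\int_ID\,ds\le C$ on every interval $I$ of length at most one.

\emph{Step 1: $Y$ is bounded.} We have $\heat|\phi|\le-v|\phi|$ weakly and $\del_sdV=v\,dV$. Hence $\|\phi\|_1$ is nonincreasing. From \eqref{LY} and \eqref{sob},
\[
Y'\le-\|\N\phi\|^2+C(1+D)Y\le-c(1+Y)^2+C(1+D)(1+Y).
\]
Thus $f=(1+Y)^{-1}$ satisfies $f'\ge c-C(1+D)f$. Integrating over unit intervals bounds $f$ from below.

\emph{Step 2: $\|q\|$ is bounded.} By \eqref{sob}, $\|\psi\|_4^2\le C\|q\|$. Lemma \ref{qlemma}, Step 1 and \eqref{sob} then give
\[
(\|q\|^2)'\le-2\|\N q\|^2+C(1+\|v\|)\|q\|_4^2+C\|q\|^2\le C(1+D)\|q\|^2 .
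\]
Since $\|q\|^2=1+D+\rho^2$ has bounded integral on each $I$, the uniform Gronwall lemma applies. In particular $\|v\|\le C$.

\emph{Step 3: pointwise bounds.} Suppose $f\ge0$ and $\heat f\le Uf$ weakly, with $\|f\|$ and $\|U\|$ bounded. For $p\ge2$, \eqref{sob} gives
\[
\frac d{ds}\int f^p\le-\|\N f^{p/2}\|^2+Cp^2\int f^p,
\]
and Moser iteration bounds $f$. We apply this first to $|\phi|$ and $|\psi|$, and then to $q$. Hence $\Xi=(w,\phi,\psi,\N\psi)$ is bounded.

\emph{Step 4: derivatives.} By \eqref{evol}, $\heat\Xi$ is the sum of $\psi*\N\Xi$ and a polynomial in $\Xi$ with bounded, spatially constant coefficients. The curvatures of $g$ and $A$ are polynomial in $\Xi$, and $\N\psi$ is a component of $\Xi$. Therefore $\heat\N^k\Xi$ is the sum of $\psi*\N^{k+1}\Xi$ and products containing at most $k$ derivatives of $\Xi$ in total. If $\N^j\Xi$ is bounded for $j<k$, it follows that
\[
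\heat|\N^k\Xi|^2\le-|\N^{k+1}\Xi|^2+C_k(1+|\N^k\Xi|^2).
\]
The maximum principle for $|\N^k\Xi|^2+(C_k+1)|\N^{k-1}\Xi|^2$ bounds $\N^k\Xi$, and we conclude by induction.
\end{proof}

\begin{prop}\label{global}
The solution of \eqref{flow} exists for all $s\in[0,\infty)$, and $\EE$ is bounded. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $V$ is bounded below by a positive constant.
\item[(b)] The flow is RYM flow on $S^2$ with $m=0$, and
\begin{equation}\label{collapse}
V\le Ce^{-cs},\qquad \EE'\le-\tfrac14D-\pi y+CV .
\end{equation}
\end{enumerate}
For RYM flow on $S^2$ in case (a), $V$ is bounded above and $\int_0^\infty D\,ds<\infty$.
\end{prop}

\begin{proof}
Since $\EE'\le16\pi^2$, Proposition \ref{reg} applies on any finite interval $[0,S)$. On such an interval $\log V$ is bounded, and $(g,A)$ converges smoothly as $s\to S$. So the flow can be continued, and it exists for all $s$.

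If the flow is normalized or $r\le0$, then $\EE$ is nonincreasing and $V$ is nondecreasing. It remains to consider RYM flow on $S^2$. Put $\FF=\EE+8\pi\log V$. Since $(\log V)'=-\rho$, equation \eqref{energy} gives
\begin{equation}\label{FF}
\FF'=-\int Q,\qquad \EE'=-\int Q+64\pi^2-8\pi y .
\end{equation}
If $\inf V>0$, all claims follow from the first identity and $\EE\ge0$.

Suppose $\inf V=0$. Then $m=0$ by \eqref{vol} and \eqref{Ym}. Since $\int|\phi|\le\sqrt{Vy}$, Proposition \ref{degree} gives
\begin{equation}\label{Qlower}
\int Q\ge64\pi^2-C\sqrt{Vy}.
\end{equation}
Also $\int Q\ge(8\pi-y)^2$. Separating the cases $y\le16\pi$ and $y>16\pi$, we find $V_1>0$ such that $\int Q\ge1$ whenever $V\le V_1$. At such times
\[
|(\log V)'|=|\rho|\le\Big(\int Q\Big)^{1/2}\le-\FF' .
\]
As $\log V$ is unbounded below, it follows that $\FF\to-\infty$. Now $8\pi\log V\le\FF$, so $V\to0$. Hence $\FF'\le-1$ for large $s$, and $V$ decays exponentially.

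Finally, \eqref{FF} and \eqref{Qlower} give $\EE'\le-4\pi y+CV$, while \eqref{energy} gives $\EE'\le-D+8\pi y$. Averaging these with weights $\frac34$ and $\frac14$ proves \eqref{collapse}, which in turn bounds $\EE$.
\end{proof}

Proposition \ref{reg} now holds with $S=\infty$. Since $\Delta_{g_0}u=r-Re^u$, the (balanced) conformal factors are bounded in $C^{1,1/2}$. In particular all Sobolev embeddings hold uniformly.

\section{Convergence Results}

Let $\zeta=\phi$ in case (a) of Proposition \ref{global}, and $\zeta=\psi$ in case (b). In either case $\phi$ and $\psi$ are bounded multiples of $\zeta$. Put
\[
N=\|v\|^2+\|\N\zeta\|^2 .
\]
We first reduce convergence to the decay of $N$.

\begin{lemma}\label{linear}
For $s\ge1$ and every $k$,
\[
N(s)+\sup_M\big(|\N^k\del_sg|^2+|\N^k\del_sA|^2\big)\le C_k\int_{s-1}^sN .
\]
If $\int_s^\infty N=O(s^{-2})$, then $(g,A)$ converges in every $C^k$ at rate $O(s^{-1/2})$. If $\int_s^\infty N$ decays exponentially, the convergence is exponential. The limit metric has constant curvature and the limit connection has parallel curvature.
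\end{lemma}

\begin{proof}
By \eqref{evol}, $U=(v,\N\zeta)$ satisfies
\[
\heat U=B_1*\N U+B_0*U+\big(\kappa(|\psi|^2-y)+\beta(s),\,0\big),
\]
where $B_0,B_1$ are bounded with all derivatives and $\beta$ is constant in space. The term $\beta$ drops out of energy estimates, because $\int v=0$. The term $|\psi|^2-y$ is controlled by $\N\zeta$ through the Poincar\'e inequality. Hence $N_k=\|\N^kU\|^2$ satisfies
\[
N_k'\le-N_{k+1}+C_k(N_0+\dots+N_k).
\]
Induction with cutoffs in time gives $N_k(s)\le C_k\int_{s-1}^sN$, and Sobolev embedding gives the first claim.

If $\int_s^\infty N=O(s^{-2})$, Cauchy-Schwarz on dyadic intervals gives
\begin{equation}\label{dyadic}
\int_s^\infty\Big(\int_{\sigma-1}^\sigma N\Big)^{1/2}d\sigma=O(s^{-1/2}).
\end{equation}
So $g$ and $A$ converge uniformly at this rate. Writing the evolving covariant derivatives in terms of fixed ones, we get the same rate in $C^k$ by induction on $k$. The exponential case is identical. Finally $N\to0$ and $R-r=|\psi|^2-y-v$, so
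\begin{equation}\label{RN}
\|R-r\|^2\le CN,
\end{equation}
and the limit is as stated.
\end{proof}

We need a gradient inequality for each part of the energy. The one for $\LL$ is standard (compare \cite{struwe}).

\begin{lemma}\label{liou}
Along the flow $\LL\le CN$. If $r\le0$, then also $\sup|u|\le C\sqrt N$.
\end{lemma}

\begin{proof}
By \eqref{RN} and the uniform bounds, we may assume that $\|R-r\|$ is small. By the Poincar\'e inequality,
\[
\|du\|^2-r\int u(e^u-1)dV_0=\int(R-r)u\,dV\le C\|R-r\|\,\|du\| .
\]
If $r\le0$, the left side is at least $\|du\|^2$. On $S^2$, compactness shows that $\sup|u|$ is small, since $g_0$ is the only balanced round metric in its class with unit area. The function $e^u-1$ is orthogonal to the constants and the first eigenspace, so the components of $u$ in these spaces are $O(\sup|u|\,\|u\|)$. The next eigenvalue is $3r$, so the left side is at least $\frac12\|du\|^2$.

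In all cases, therefore, $\|du\|\le C\|R-r\|$. From $\int(e^u-1)dV_0=0$ we get $\|u\|\le C\|du\|$ and $|\int u\,dV_0|\le C\|u\|^2$. This proves the first claim. The second follows from the $H^2$ estimate for $\Delta_{g_0}u=r(1-e^u)-(R-r)e^u$.
\end{proof}

\begin{prop}\label{loj}
Let $g$ have unit area, and suppose $\osc f\le K\|\N f\|_3$ for all Lipschitz functions $f$. Let $E$ be a Hermitian bundle of rank $n$ with a unitary connection, and suppose $H=i{*F}$ satisfies $|\N H|\le K$. Then
\[
\dist\big(\|H\|^2,\ (2\pi/n!)^2\,\mathbb Z\big)\le C(K,n)\,\|\N H\|^{4/3}.
\]
\end{prop}

\begin{proof}
Put $\delta=\|\N H\|$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $H$, with averages $\bar\lambda_j$. They are Lipschitz with $|\N\lambda_j|\le|\N H|$, so
\[
\osc\lambda_j\le\gamma:=K^{4/3}\delta^{2/3}.
\]
Let $\gamma_j=\bar\lambda_j-\bar\lambda_{j+1}$ and $J=\{j:\gamma_j>3\gamma\}$. For $j\in J$ we have $\lambda_j-\lambda_{j+1}\ge\gamma_j/3$ everywhere. So the projection $\Pi_j$ onto the top $j$ eigenspaces is smooth, and $|\N\Pi_j|\le C|\N H|/\gamma_j$. By \eqref{gauss}, the number
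\[
e_j=\bar\lambda_1+\dots+\bar\lambda_j-2\pi\deg\Pi_j
\]
satisfies $|e_j|\le C\delta^2/\gamma_j^2\le C\delta^{2/3}$. Put $e_0=e_n=0$.

The set $J$ cuts $\{1,\dots,n\}$ into blocks, each with its own spectral subbundle. For $i$ in a block $(j',j]$, let $\nu_i$ be the mean of the $\bar\lambda$'s over the block, and let $\mu_i$ be $2\pi$ times the slope of that subbundle. Then $|\lambda_i-\nu_i|\le C\gamma$ and $(j-j')(\nu_i-\mu_i)=e_j-e_{j'}$. It follows that
\begin{align*}
\|H\|^2-\sum\mu_i^2&=\sum\|\lambda_i-\nu_i\|^2-\sum(\nu_i-\mu_i)^2+2\sum\nu_i(\nu_i-\mu_i)\\
&=O(\delta^{4/3})+2\sum_{j\in J}(\nu_j-\nu_{j+1})e_j ,
\end{align*}
where we summed by parts. Since $|\nu_j-\nu_{j+1}|\le C\gamma_j$, each term of the last sum is at most $C\delta^2/\gamma_j\le C\delta^{4/3}$ in absolute value. Finally $\sum\mu_i^2\in(2\pi/n!)^2\mathbb Z$.
\end{proof}

Suppose $\|\N\phi\|\to0$ along the flow. Each $\|H_a\|^2$ in \eqref{traces} is continuous in $s$ and approaches a discrete set, so it converges. Hence $Y$ has a limit $Y_\infty$, and for large $s$
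\begin{equation}\label{Yloj}
|Y-Y_\infty|\le C\|\N\phi\|^{4/3}.
\end{equation}

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: the collapsing case.} In case (b), Lemma \ref{liou} and \eqref{collapse} give $\EE'\le-c\EE+Ce^{-cs}$. So $\EE$ decays exponentially, and by \eqref{collapse} so does $\int_s^\infty N$. Lemma \ref{linear} gives exponential convergence, and the limit connection is flat because $Y=Vy\to0$.

\emph{Step 2: convergence in case (a).} We claim that $\epsilon$ has a limit $\epsilon_\infty\in[0,\infty)$. This is clear from monotonicity, except for RYM flow on $S^2$. In that case $\int_0^\infty N<\infty$ by Proposition \ref{global}. So $N\to0$ by Lemma \ref{linear}, hence $Y\to Y_\infty$, and $V\to Y_\infty/8\pi$ by \eqref{vol}. This limit is positive since we are in case (a).

By \eqref{LY}, for any constant $\Lambda>0$,
\[
(\Lambda\LL+Y)'=-\Lambda\|v\|^2-2\|\N\phi\|^2+(\Lambda\epsilon-1)\int v|\phi|^2 .
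\]
Since $\int v=0$ and $\phi$ is bounded, $|\int v|\phi|^2|\le C_1\|v\|\|\N\phi\|$. Take $\Lambda=1/\epsilon_\infty$ if $\epsilon_\infty>0$, and $\Lambda=1+C_1^2$ otherwise. Then $(\Lambda\LL+Y)'\le-cN$ for large $s$. Thus $N$ is integrable and tends to zero, and \eqref{Yloj} holds.

Let $\HH=\Lambda\LL+Y-Y_\infty$. By Lemma \ref{liou} and \eqref{Yloj}, $|\HH|\le CN^{2/3}$ for large $s$. So $\HH$ eventually decreases to zero, and $\HH'\le-c\HH^{3/2}$. Therefore
\begin{equation}\label{rate}
c\int_s^\infty N\le\HH\le Cs^{-2},
\end{equation}
and Lemma \ref{linear} gives smooth convergence at rate $O(s^{-1/2})$. An example in section 6 shows that this rate is attained.

\emph{Step 3: exponential convergence in case (a).} It suffices to improve \eqref{Yloj} to $|Y-Y_\infty|\le C\|\N\phi\|^2$, since then $\HH'\le-c\HH$. If $G$ is abelian this is the Poincar\'e inequality, as $Y=|\int F|^2+\|\phi-\bar\phi\|^2$.

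Let $M\cong S^2$, let $H$ be one of the $H_a$, and put $\delta=\|\N H\|$. By Step 2, $H$ converges smoothly to a parallel endomorphism $H_\infty$. For large $s$, each eigenvalue $\mu$ of $H_\infty$ determines a spectral subbundle $E_\mu$ of $H$. Its projection satisfies $|\N\Pi|\le C|\N H|$ and $|\N^2\Pi|\le C$. Give $E_\mu$ the induced connection, and let $H_\mu=i{*F_\Pi}-\mu$. By \eqref{gauss}, $H_\mu\to0$ uniformly and $\|\N H_\mu\|\le C\delta$.

Write $E_\mu=\bigoplus\mathcal O(d_j)$. Each summand is both a holomorphic subbundle and a quotient, so $|2\pi d_j-\mu|\le\sup|H_\mu|$. For large $s$ this forces $2\pi d_j=\mu$ for all $j$. In particular $\int\tr H_\mu=0$, and \eqref{gauss} yields
\[
\|H\|^2-\|H_\infty\|^2=\sum_\mu\|H_\mu\|^2+O(\delta^2).
\]
The bundle $E_\mu\otimes\mathcal O(-\mu/2\pi)$ is holomorphically trivial. Give the second factor a metric of constant curvature with respect to $g$. Then \eqref{atiyah} gives $H_\mu\,dV=\db a$ with $a\in\Omega^{1,0}(\End E_\mu)$. Since $R\to8\pi$ and $H_\mu\to0$, the bundle $\Lambda^{1,0}\otimes\End E_\mu$ has uniformly negative curvature for large $s$. The Bochner formula thus gives $\|a\|\le C\|H_\mu\|$. Integrating by parts,
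\[
\|H_\mu\|^2=\int\tr(H_\mu\,\db a)\le C\|\N H_\mu\|\,\|a\|\le C\delta\|H_\mu\| .
\]
So $\|H_\mu\|\le C\delta$, as required.

\emph{Step 4: the limit connection.} In every case $\int_0^\infty\sup|g-g_\infty|\,ds<\infty$. On $S^2$ this follows from exponential convergence. Otherwise it follows from Lemmas \ref{linear} and \ref{liou} together with \eqref{dyadic}.

Let $B(s)$ be the Yang-Mills flow of $A_0$ for the fixed metric $g_\infty$, and put $\phi_B=*_\infty F_B$. We compare $A$ with $B$ by the method of Donaldson \cite{Don}. On an associated bundle $E$, solve the ordinary differential equation
\[
\del_s\sigma=-i\phi_B\,\sigma+i\sigma\phi,\qquad\sigma(0)=1 .
\]
Since $(\del_sA)^{0,1}=i\db_A\phi$, and likewise for $B$, the map $\sigma\colon(E,\db_A)\to(E,\db_B)$ is a holomorphic isomorphism. For holomorphic $\sigma$ the Weitzenb\"ock formula reads $\Delta_{g_\infty}\sigma=-i\phi_B\sigma+i\sigma\,{*_\infty F_A}$. Hence
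\[
(\del_s-\Delta_{g_\infty})\sigma=i\sigma(\phi-{*_\infty F_A}).
\]
The factor in parentheses is bounded by $C|g-g_\infty|$, so the maximum principle bounds $\sigma$ uniformly in $s$. The same argument bounds $\sigma^{-1}$. Both connections converge in $L^4$, so holomorphicity bounds $\sigma$ in $W^{1,4}$. A subsequence therefore converges uniformly to a holomorphic isomorphism $(E,\db_{A_\infty})\to(E,\db_{B_\infty})$. By Theorem \ref{fixed} and the remark after it, $(E,\db_{A_\infty})\cong\Gr E$ and $Y_\infty=m$.

\emph{Step 5: the volume.} We have $T=\int_0^\infty V\,ds$, which is infinite in case (a) and finite in case (b). Consider RYM flow on $S^2$. In case (a) we found $V\to m/8\pi>0$, so case (b) occurs exactly when $m=0$. In that case $y\to0$, and $dV/dt\to-8\pi$. If $r<0$, then $V\to\infty$ and $dV/dt\to-r$. If $r=0$, then $d(V^2)/dt=2Y\to2m$. If moreover $m=0$, then $0\le V'=Y\le\HH\le Cs^{-2}$ for large $s$ by \eqref{rate}, so $V$ has a finite limit.
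\end{proof}

\section{Conclusions}

Two examples with $G=SU(2)$ show how the nonabelian flow differs from the abelian one. Every $SU(2)$-bundle over $S^2$ is topologically trivial, and the associated rank two bundle is $\mathcal O(d)\oplus\mathcal O(-d)$ for some $d\ge0$. If $d=0$, the sphere shrinks to a round point in finite time, however large the initial curvature is. If $d>0$, the flow exists forever and converges to a round sphere of area proportional to $d^2$. Thus both behaviours occur on a single bundle.

Next take the flat unit square torus with coordinates $x_1,x_2$, and a basis of $\mathfrak{su}(2)$ with $[e_1,e_2]=e_3$ cyclically. For $A=\alpha(s)(e_1dx_1+e_2dx_2)$ we have $\phi=\alpha^2e_3$ and $v=0$, and \eqref{flow} reduces to $\alpha'=-\alpha^3$. The solution $\alpha=(1+2s)^{-1/2}$ shows that the rate in the Main Theorem cannot be improved. It also shows that the exponent in Proposition \ref{loj} is sharp. In particular, the exponential convergence which holds for abelian groups fails in general.

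In higher dimensions, Theorem \ref{higher} shows that no topological condition on a $U(1)$-bundle guarantees long time existence. The singularities we construct come from a neck carrying no flux. We do not know whether a sphere with nonzero flux must survive the flow in those dimensions.

\section{Appendix: Singularities in Higher Dimensions}

In this section $G=U(1)$, $\dim M=n\ge3$, and $g(t)$ denotes the metric in \eqref{RYM} itself. We regard the flow as an equation for $(g,F)$, with $\del_tF=-dd^*F$. It is invariant under the rescaling $(g,F,t)\mapsto(\lambda g,\sqrt\lambda F,\lambda t)$. Put
\[
\KK=|R|+|\Rm|+|F|^2+|\N F|,
\]
which scales like curvature. For $\Xi=(\Rm,F,\N F)$, the expression $(\del_t-\Delta)\Xi$ is the sum of $F*\N\Xi$ and a polynomial in $\Xi$. This is the structure used in Step 4 of Proposition \ref{reg}. So Shi's local argument \cite{Shi} applies: a bound for $\KK$ on a parabolic ball gives interior bounds for all derivatives of $\Rm$ and $F$. These hold down to the initial time if they hold initially. Consequently Hamilton's compactness theorem \cite{Ham95} applies to flows with $\KK$ bounded.

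Call $(x,t)$ an \emph{$\eta$-neck point} if $R(x,t)>0$ and the following holds after rescaling by $R(x,t)$. There is an embedding of $S^{n-1}\times[-1/\eta,1/\eta]$, with central sphere through $x$, which pulls $(g,F)$ back to a pair at $C^{[1/\eta]}$-distance less than $\eta$ from the round cylinder of scalar curvature one with $F=0$. This is an open condition on $(x,t)$. For small $\eta$ there is $C_0=C_0(n)\geq 1$ such that at every $2\eta$-neck point
\begin{equation}\label{neck}
R\le\KK\le C_0R,\qquad C_0^{-1}R^2\le\del_tR\le C_0R^2 .
\end{equation}

We use the following result. A point at the centre of an evolving neck in a Ricci flow is called \emph{$\varepsilon$-symmetric} if, at the scale of the neck, there are $\binom n2$ vector fields near it which, up to errors of size $\varepsilon$, are Killing, tangent to the leaves of Hamilton's constant mean curvature foliation \cite{Ham97}, and $L^2$-orthonormal on these leaves. See \cite[\S8]{Brendle} and \cite[\S4]{BN} for the normalizations.

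\begin{thm}[{\cite[Theorem 8.6]{Brendle}, \cite[Theorem 4.8]{BN}}]\label{NI}
There are $L$ and $\varepsilon_1>0$, depending only on $n$, with the following property. Let $(x_0,t_0)$ be the centre of an evolving $\varepsilon_1$-neck of scale $r_0$ in a Ricci flow, and let $\varepsilon\le\varepsilon_1$. If every point of $B_{g(t_0)}(x_0,Lr_0)\times[t_0-Lr_0^2,t_0)$ is $\varepsilon$-symmetric, then $(x_0,t_0)$ is $\frac\varepsilon2$-symmetric.
\end{thm}

\begin{lemma}\label{rigid}
There is $\eta=\eta(n)>0$ such that any complete connected ancient Ricci flow $(X,g(t))$ consisting entirely of $2\eta$-neck points is a shrinking round cylinder $S^{n-1}\times\mathbb R$.
\end{lemma}

\begin{proof}
The constant mean curvature foliation makes $X$ a sphere bundle over $\mathbb R$ or $S^1$. We first work on the universal cover, which fibres over $\mathbb R$.

By \eqref{neck}, curvature bounds at one time persist at all earlier times. So as $\eta\to0$, such flows, rescaled at arbitrary points, subconverge to a flow which is a round cylinder at the final time and locally one at all earlier times. This limit has $\del_t\Rc=0$, and so it is the shrinking cylinder. Hence for small $\eta$ every point is the centre of an evolving $\varepsilon_1$-neck and is $\varepsilon_1$-symmetric.

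Applying Theorem \ref{NI} repeatedly, we see that every point is $\varepsilon$-symmetric for every $\varepsilon>0$. Letting $\varepsilon\to0$, we obtain near each leaf $\binom n2$ Killing fields which are tangent to the leaves and linearly independent on each of them. Thus the leaves are round, and at each time
\[
g=dz^2+f(z)^2g_{S^{n-1}},\qquad z\in\mathbb R .
\]

We next use a pinching argument of Hamilton-Ivey type (compare \cite{Zhang}). Let $\mu=\Rc(\del_z,\del_z)=-(n-1)f''/f$. This is the smallest eigenvalue of $\Rc$, and it is simple. Therefore
\[
(\del_t-\Delta)\mu\ge\tfrac2{n-1}\mu(R-\mu),\qquad(\del_t-\Delta)R=2\mu^2+\tfrac2{n-1}(R-\mu)^2 .
\]
Wherever the bounded function $\omega=-\mu/R$ is positive, it follows that
\[
(\del_t-\Delta)\omega\le2\IP{\N\log R,\N\omega}-\tfrac2{n-1}R\omega^2 .
\]
Suppose the space-time supremum of $\omega$ is positive. Rescale at a sequence of points approaching the supremum, and take a smooth limit of their backward parabolic neighbourhoods. In the limit $\omega$ attains a positive maximum at the base point, contradicting the inequality. So $\mu\ge0$. Then $f$ is positive and concave on $\mathbb R$, hence constant.

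Finally, a compact quotient of the shrinking cylinder has volume $O(|t|^{(n-1)/2})$ as $t\to-\infty$, while an embedded neck has volume at least $c|t|^{n/2}$. So $X$ is the cylinder itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Fix $\eta$ as in Lemma \ref{rigid} and \eqref{neck}.

\emph{Step 1: initial data.} Choose a connection whose curvature $F_0$ vanishes on a ball. Choose a metric $g_*$ for which this ball contains a round cylinder $S^{n-1}\times[-1,1]$ of radius one. Cut $i^2g_*$ along the central sphere and insert a long piece $dz^2+f_i(z)^2g_{S^{n-1}}$. Here $f_i=i$ near the ends, $\min f_i$ is a fixed small constant, and each derivative of $f_i$ tends uniformly to zero as $i\to\infty$. The last condition is arranged by stretching the profile. Call the result $g_i$. We take $\min f_i$ so small that $\max R_{g_i}\ge2C_0$ for large $i$.

For any choice of base points, $(M,g_i,F_0)$ subconverges smoothly to flat $\mathbb R^n$ or to a round cylinder, with $F=0$ in the limit. For base points in the support of $F_0$ the limit is flat. Suppose, for a contradiction, that all the flows $(g_i(t),F_i(t))$ with these initial data exist on $[0,1]$. We pass to subsequences freely.

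\emph{Step 2: the first bad time.} Call a space-time point \emph{bad} if $\KK\ge1$ there and it is not an $\eta$-neck point. The bad points form a closed set, and for large $i$ there are none at $t=0$. Suppose there are none before a time $\tau\le1$. By \eqref{neck}, we then have $-C_0\le\del_tR^{-1}\le-C_0^{-1}$ wherever $R\ge1$. Hence
\begin{equation}\label{typeI}
R\le\frac{C_0}{\tau-t},\qquad\KK\le\frac{C_0^2}{\tau-t}\qquad\text{on }M\times[0,\tau).
\end{equation}
At $t=0$ this forces $\tau\le\frac12$. So there is a first bad time $\tau_i\in(0,\frac12]$, with a bad point $(x_i,\tau_i)$, and \eqref{typeI} holds with $\tau=\tau_i$. The same differential inequality shows that, for $\Lambda\ge1$,
\begin{equation}\label{double}
\KK(x,t)\le\Lambda\ \Longrightarrow\ \KK(x,t')\le2C_0\Lambda\quad\text{for }t\le t'\le\min\big(\tau_i,\,t+\tfrac1{2C_0\Lambda}\big).
\end{equation}

If $\tau_i\to0$, then \eqref{double} and the derivative estimates show that the time $\tau_i$ slices have the same pointed limits as the initial data. Since $\KK(x_i,\tau_i)\ge1$, the limit at $x_i$ is a cylinder, so $(x_i,\tau_i)$ is not bad for large $i$. This is a contradiction, and we may assume $\tau_i\to\tau_\infty>0$.

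We will repeatedly use the following consequence of \eqref{double}. Suppose the flows, rescaled by factors at least one, converge before their final times to a limit with $\KK$ bounded. Then $\KK$ is uniformly bounded on compact sets up to the final times. By the local derivative estimates, the final time slices also converge smoothly. We refer to this as \emph{convergence up to the final time}.

\emph{Step 3: unscaled limits.} By \eqref{typeI}, for any base points the flows subconverge on $[0,\tau_\infty)$ to a complete solution with $\KK$ bounded on compact time intervals. It has $F=0$, by the maximum principle for $|F_i|^2$. By uniqueness for Ricci flow \cite{CZ}, it is static $\mathbb R^n$ or a shrinking cylinder.

For base points in the support of $F_0$ the limit is flat, so we have convergence up to the final time. Thus on this support $g_i(t)$ stays $C^1$-close to $g_i(0)$ for $t\le\tau_i$. It follows that
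\[
\delta_i:=\sup_{M\times[0,\tau_i]}\big(|F_0|_{g_i(t)}+|d^*_{g_i(t)}F_0|_{g_i(t)}\big)\to0 .
\]
Solve $\del_ta_i=-(dd^*+d^*d)a_i-d^*F_0$ with $a_i(0)=0$. Then $F_i=F_0+da_i$, by uniqueness for the Hodge heat equation. In the evolution of $|a_i|^2$ the Ricci terms cancel and the term quadratic in $F_i$ is nonpositive; compare the gradient estimate for the potential in \cite{S21}. So
\[
(\del_t-\Delta)|a_i|^2\le-2|\N a_i|^2+2\delta_i|a_i| ,
\]
and therefore $|a_i|\le\delta_i$ on $M\times[0,\tau_i]$. This bound is invariant under rescaling, where $a_i\mapsto\sqrt\lambda\,a_i$.

\emph{Step 4: the contradiction.} Let $\lambda_i=\KK(x_i,\tau_i)\ge1$. Since $R$ increases in time wherever $R\ge1$, we have $R(x_i,t)\le\lambda_i$ for $t\le\tau_i$.

If $\lambda_i$ is bounded, the unscaled limit at $x_i$ is homogeneous with bounded curvature. So we have convergence up to the final time. The limit is a cylinder because $\lambda_i\ge1$.

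If $\lambda_i\to\infty$, rescale by $\lambda_i$ and move $\tau_i$ to time $0$. By \eqref{neck} and continuity, for each fixed $t<0$ and large $i$,
\[
\frac1{C_0(1+|t|)}\le R(x_i,t)\le1 .
\]
In particular $(x_i,t)$ is an $\eta$-neck point, which bounds the injectivity radius there from below. With \eqref{typeI}, we obtain a complete limit on $(-\infty,0)$ with $\KK\le C_0^2/|t|$. The rescaled forms $F_0$ and $a_i$ tend uniformly to zero, so $F=0$ in the limit as a distribution, and hence identically.

The limit is therefore an ancient Ricci flow, and $R>0$ everywhere by the strong maximum principle. Each of its points is a limit of points where the unscaled $\KK$ tends to infinity, so each is a $2\eta$-neck point. By Lemma \ref{rigid} the limit is a shrinking cylinder. It has $R\le1$, so again we have convergence up to the final time.

In both cases the time $\tau_i$ slices, based at $x_i$ and suitably scaled, converge smoothly to a round cylinder with $F=0$. So $(x_i,\tau_i)$ is an $\eta$-neck point for large $i$, contrary to its choice.
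\end{proof}

\end{document}
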